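# A short proof of the Hamilton–Miranda quantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton and Miranda computed the geometric quantization of a closed surface polarized by the level sets of a Morse function. We give a short, self-contained proof of their theorem, in which the isomorphism is given by integration along orbits. The analysis at the hyperbolic points comes from one commutation relation.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic surface and $F\colon M\to\mathbb R$ a Morse function. Let $(L,\nabla)$ be a prequantum line bundle, so that locally $\nabla=d-i\theta$ with $d\theta=\omega$. Define $X$ by $\omega(X,\cdot)=dF$, and put $D=\nabla_X$. The sheaf of smooth sections of $L$ that are parallel along the level sets of $F$ is $\mathcal J=\ker D$.

A *leaf* is a connected component of a level set. A regular leaf is a periodic orbit of $X$. A singular leaf is either an elliptic point or a finite graph whose vertices are hyperbolic points. The open edges of these graphs are orbits, called *separatrices*.

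Let $E$ be the set of separatrices. Let $B$ be the set of regular *Bohr–Sommerfeld* leaves, that is, regular leaves with trivial holonomy. For $b\in B$, let $\mathbb C_b$ be the line of parallel sections of $L|_b$.

**Theorem** (Hamilton–Miranda [3])**.** *The set $B$ is finite, $H^k(M;\mathcal J)=0$ for $k\ne1$, and*
$$H^1(M;\mathcal J)\;\cong\;\bigoplus_{e\in E}\mathbb C[[t]]\;\oplus\;\bigoplus_{b\in B}\mathbb C_b .$$

Each separatrix starts at one hyperbolic point, and exactly two start at each such point. So the first sum consists of two spaces of Taylor series, $\mathbb C^{\mathbb N}\oplus\mathbb C^{\mathbb N}$, for each hyperbolic point, which is the statement in [3]. A leaf may contain any number of hyperbolic points, and its holonomy is unrestricted.

### Previous work

Śniatycki [7] treated regular fibrations, and Hamilton [2] treated elliptic singularities. The proof in [3] has four stages:

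1. It classifies the germs of $\mathcal J$ at a hyperbolic point, using the symplectic normal form of Colin de Verdière and Vey [1].
2. It solves the Čech equations near a figure-eight leaf, and then near more complicated leaves.
3. It adds the results of [2, 7] by a Mayer–Vietoris argument.
4. It passes to the limit over a cofinal family of covers.

Later work uses Kostant's complex of leafwise forms. Miranda and Presas [4] gave a short proof of the regular case. Solha [8], following Rawnsley [6], reproved the regular and elliptic cases using circle actions, which are not available at hyperbolic points. Miranda and Solha [5] proved a Poincaré lemma at hyperbolic points, using the normal form, a formal solution and an integral formula for the remainder. That lemma is local, and leaves the global cohomology to be computed. I know of no proof of the full theorem other than [3].

### What is new

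The theorem is unchanged; the proof is new. It has three ingredients.

- We use a two-term resolution of $\mathcal J$ whose last sheaf has zero stalks at the critical points. No singular Poincaré lemma is needed, and elliptic points require no analysis.
- One commutation relation, equation (5) below, replaces the normal form and the classification of germs. It applies to every hyperbolic leaf, whatever its graph.
- One explicit period map gives the isomorphism on all of $M$. There are no Čech computations, refinements or Mayer–Vietoris arguments.

We use no result of [1]–[8]. Beyond calculus and elementary Morse theory, we use two textbook facts. The first is Borel's lemma: every formal power series is the Taylor series of a smooth function. The second is that a fine resolution computes sheaf cohomology, which on a manifold agrees with Čech cohomology [9, Ch. 5].

Some ideas are borrowed. The operator $I$ in §3 is a form of Rawnsley's homotopy operator [6, 8]. The statement of Lemma 1 and the use of Borel's lemma come from [3]. Estimating derivatives by commuting a vector field through an equation is a standard device in PDE.

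### Conventions

*Flat* always means vanishing to infinite order. The letters $c,C$ denote positive constants. Fix a metric on $M$ and a Hermitian norm on $L$, which $\nabla$ need not preserve. By compactness, parallel transport along paths of bounded length changes norms by a bounded factor.

At a noncritical point $q$, choose a curve $\gamma$ with $\gamma(0)=q$ and $F(\gamma(t))=F(q)+t$. If $\phi_s$ is the flow of $X$, then $(s,t)\mapsto\phi_s(\gamma(t))$ is a local diffeomorphism from a strip $\mathbb R\times(-\delta,\delta)$ to $M$. Take a nowhere zero section over $\gamma$ and transport it along the orbits. This gives a frame $\sigma$ of the pullback of $L$ to the strip, with $D\sigma=0$. In these *flow coordinates*, sections become functions of $(s,t)$, and
$$X=\partial_s,\qquad \omega=ds\wedge dt,\qquad D=\partial_s .$$

## 2. A resolution

Let $\mathcal A^1$ be the sheaf of smooth sections of $L$ that vanish near each critical point. Let $\mathcal A^0$ be the sheaf of smooth sections $u$ with $Du\in\mathcal A^1$. The sequence
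$$0\longrightarrow\mathcal J\longrightarrow\mathcal A^0\xrightarrow{\;D\;}\mathcal A^1\longrightarrow0$$
is exact. Indeed, $D$ is onto at a noncritical point because $D=\partial_s$, and at a critical point because the stalk of $\mathcal A^1$ is zero.

Both sheaves are stable under multiplication by smooth functions that are constant near each critical point. Every finite open cover has a subordinate partition of unity by such functions: delete each critical point from all but one of the sets containing it, and take any partition of unity subordinate to the new cover. So both sheaves are fine, and
$$H^1(M;\mathcal J)=\mathcal A^1(M)/D\mathcal A^0(M),\qquad H^k(M;\mathcal J)=0\quad(k\ge2).\tag{1}$$

## 3. Regular leaves

The union $M'$ of the regular leaves is dense in $M$. It consists of finitely many open annuli, in each of which $F$ parametrizes the leaves. The period $T>0$ and the holonomy $h$ are smooth functions on $M'$, constant on leaves.

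Over an annulus $L$ is trivial and $h=\exp(i\oint\theta)$. The area between two leaves is $\int T\,dF$, so Stokes' theorem gives
$$\frac{dh}{dF}=-iTh.\tag{2}$$
Thus $1-h$ has only simple zeros. The argument of $h$ is strictly monotone on each annulus, and its total change is the area of the annulus. Hence $B$ is finite.

For a smooth section $f$ over $M'$, define $If$ in flow coordinates by
$$(If)(s,t)=\int_{s-T}^{s}f(r,t)\,dr .$$
Intrinsically, $If(m)$ is obtained by transporting to $m$ the values of $f$ along the preceding turn of the orbit, and integrating in time. So $If$ is a well-defined smooth section over $M'$. Since $\sigma(s+T,t)=h\,\sigma(s,t)$, we have $f(s-T,t)=h\,f(s,t)$. The fundamental theorem of calculus now gives
$$DI=ID=1-h.\tag{3}$$

In particular, a global section with $Du=0$ vanishes on the dense set where $h\neq1$. Hence $H^0(M;\mathcal J)=0$.

## 4. Hyperbolic leaves

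Fix a leaf $\ell$ containing a hyperbolic point, and put $t=F-F(\ell)$. By the Morse lemma, $\ell$ is covered by finitely many small coordinate squares in which $t=xy$ or $t=x$. In both cases $x\partial_x t=t$. A partition of unity therefore gives a smooth vector field $W$ on $M$ with $Wt=t$ near $\ell$. Put $K=\nabla_W$.

Let $U$ be the component of $\{|t|<\varepsilon\}$ containing $\ell$. Take $\varepsilon$ so small that the squares cover $\overline U$, that $Wt=t$ on $U$, and that $U^*=U\setminus\ell$ is a finite union of annuli of regular leaves, on each of which $|t|$ ranges over $(0,\varepsilon)$.

On $U^*$ we have $\omega(X,W)=t\ne0$. So $X,W$ is a frame there, and every vector field $V$ satisfies
$$tV=\omega(V,W)\,X+(Vt)\,W.\tag{4}$$
Since $[X,W]t=0$, this gives $[X,W]=aX$, where $ta=\omega([X,W],W)$ is smooth on $M$. The curvature identity $[\nabla_X,\nabla_W]=\nabla_{[X,W]}-i\omega(X,W)$ becomes
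$$\boxed{\,DK=(K+a)D-it\,}\qquad\text{on }U^*.\tag{5}$$

**Lemma 1.** *Let $u$ be a smooth section with $Du=0$ near a hyperbolic point $p\in\ell$. Then $u$ is flat at every point of $\ell\setminus\{p\}$ close enough to $p$.*

*Proof.* Take a Morse square in $U$, centred at $p$, on which $t=xy$ and $Du=0$. By symmetry it suffices to treat a point $q_1=(r,0)$ with $r>0$. Put $q_2=(0,r)$.

Near $q_j$ we have $u=\alpha_j(t)\sigma_j$, where $\alpha_j$ is smooth and $\sigma_j$ is the frame of flow coordinates at $q_j$. In those coordinates $W-t\partial_t$ is a multiple of $X$, so $K\sigma_j=t\nabla_{\partial_t}\sigma_j=O(t)$.

For small $t>0$, consider the orbit arc $xy=t$ joining $(r,t/r)$ to $(t/r,r)$. The time $\tau(t)$ needed to traverse it tends to infinity as $t\to0$, because the arc contains $(\sqrt t,\sqrt t)$, which tends to the fixed point $p$. The length of the arc is bounded, so
$$c|\alpha_1(t)|\le|\alpha_2(t)|\le C|\alpha_1(t)| .$$

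Suppose $\alpha_1$ has finite order $k\ge0$ at $0$. Then $\alpha_2$ has the same order, and $u\neq0$ on the arc for small $t>0$. At each end of the arc, the function $w=Ku/u$ equals
$$t\alpha_j'(t)/\alpha_j(t)+O(t)=k+O(t).$$
But (5) gives $DKu=-itu$, so $Xw=-it$. Integrating along the arc yields $t\,\tau(t)=O(t)$, a contradiction. Hence $\alpha_1$ is flat at $0$. ∎

**Lemma 2.** *Let $g\in\mathcal A^1(M)$ be flat along $\ell$, and let $u$ be a smooth section over $U^*$ with $Du=g$. Then $u$, extended by zero on $\ell$, is smooth on $U$.*

*Proof.* We first show that, on $U^*$ and for small $|t|$,
$$c\le T\le C/|t|,\qquad |1-h|\ge c|t|.\tag{6}$$

In each of our squares, the level curves have uniformly bounded length and none is a closed curve. So the lengths of the leaves in $U^*$ are bounded above, and they are bounded below by a Lebesgue number of the cover. Also $c|t|\le|X|\le C$, because $\omega(X,W)=t$. This proves the bounds on $T$.

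On each annulus of $U^*$, (2) gives $h=h_0e^{-iA}$, where $h_0$ is a constant and $A(t)=\int_0^tT$ is a signed area. We have $|A|\ge c|t|$, and $A\to0$ as $t\to0$. If $h_0\ne1$, then $|1-h|$ has a positive limit. If $h_0=1$, then $|1-h|\sim|A|$. This proves (6).

Now let $v$ be any smooth section over $U^*$. By (3), $(1-h)v=IDv$. The leaves have bounded length, so (6) gives, on each leaf with $|t|$ small,
$$\max|v|\le C\,t^{-2}\max|Dv|.\tag{7}$$

Let $\mathcal R_0$ be the space of smooth sections over $U^*$ that are uniformly $O(|t|^k)$ as $t\to0$, for every $k$. Let $\mathcal R_{n+1}$ consist of those $v\in\mathcal R_n$ with $\nabla_Vv\in\mathcal R_n$ for every smooth vector field $V$ on $M$. By the Leibniz rule, each $\mathcal R_n$ is stable under multiplication by $C^\infty(M)$ and by $1/t$, hence by $a$. By (4), therefore, $v\in\mathcal R_{n+1}$ if and only if $v,Dv,Kv\in\mathcal R_n$.

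We claim that, for every smooth $v$ over $U^*$,
$$Dv\in\mathcal R_n\ \Longrightarrow\ v\in\mathcal R_n .$$
For $n=0$ this follows from (7). Assume it for $n$, and let $Dv\in\mathcal R_{n+1}$. Then $v\in\mathcal R_n$, and (5) gives
$$D(Kv)=(K+a)Dv-itv\in\mathcal R_n .$$
The inductive hypothesis, applied to $Kv$, gives $Kv\in\mathcal R_n$. So $v\in\mathcal R_{n+1}$, which proves the claim.

The section $g$ vanishes near the vertices of $\ell$. At all other points of $\ell$ it is flat and $t$ is a coordinate. By Taylor's theorem, $g$ lies in every $\mathcal R_n$, and by the claim so does $u$. Since $|t|\le C\operatorname{dist}(\cdot,\ell)$, every derivative of $u$ is $O(\operatorname{dist}(\cdot,\ell)^2)$. Each derivative, extended by zero, is therefore differentiable at the points of $\ell$ with differential zero. Hence the extension of $u$ is smooth. ∎

## 5. The period map

Choose flow coordinates at one point of each separatrix $e$, so that $e$ is the line $t=0$. For $f\in\mathcal A^1(M)$, define
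$$P_ef=\sum_{n\ge0}\frac{t^n}{n!}\int_{-\infty}^{\infty}\partial_t^nf(s,0)\,ds\quad(e\in E),\qquad\qquad P_bf=(If)|_b\quad(b\in B).$$
The integrands have compact support, since both ends of $e$ tend to critical points. By (3), $P_bf$ is parallel along $b$. We obtain a linear map
$$P\colon\mathcal A^1(M)\longrightarrow\bigoplus_{e\in E}\mathbb C[[t]]\oplus\bigoplus_{b\in B}\mathbb C_b .$$
By (1), it remains to show that $P$ is onto and that its kernel is $D\mathcal A^0(M)$.

**$P$ is onto.** Fix an orbit in $E\cup B$ and flow coordinates at a point of it, using the chosen ones for a separatrix. The function $F$ takes finitely many values on the singular and Bohr–Sommerfeld leaves. So a small coordinate box meets these leaves only in its segment $t=0$.

Take $f=\beta(s)\alpha(t)$ supported in the box, with $\int\beta=1$. Its periods on all other orbits vanish. Its period on the chosen orbit is the Taylor series of $\alpha$ if the orbit is in $E$, and $\alpha(0)\sigma$ if it is in $B$. By Borel's lemma these values are arbitrary.

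**$P$ vanishes on $D\mathcal A^0(M)$.** Let $u\in\mathcal A^0(M)$. By (3), $P_bDu=0$. For large $S$, the $n$th integral in $P_eDu$ is
$$\partial_t^nu(S,0)-\partial_t^nu(-S,0).$$
Both terms vanish by Lemma 1, because $Du=0$ near the critical points.

**If $Pf=0$, then $f\in D\mathcal A^0(M)$.** We first make $f$ flat along the singular leaves. For $e\in E$, choose $S$ such that $f$ vanishes near $(s,0)$ whenever $|s|\ge S$, and put
$$G(s,t)=\int_{-S}^sf(r,t)\,dr .$$
Then $G$ is flat at $(s,0)$ for $s\le-S$. Since $P_ef=0$, it is also flat at $(s,0)$ for $s\ge S$.

The orbit $e$ is not periodic. So for small $\delta$, the box $(-S-1,S+1)\times(-\delta,\delta)$ embeds in $M$ and meets the singular leaves only in $e$. Let $\chi$ be a cutoff with compact support in this box, equal to $1$ near $[-S,S]\times\{0\}$. Put $v_e=\chi G\in\mathcal A^0(M)$.

In the box, $f-Dv_e=\partial_s\big((1-\chi)G\big)$, which is flat along $t=0$. Near the remaining points of $e$, both $f$ and $v_e$ vanish. Moreover, $v_e$ vanishes near every other separatrix. Hence
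$$g=f-\sum_{e\in E}Dv_e\in\mathcal A^1(M)$$
is flat along every singular leaf. By the previous step, $Pg=0$.

Thus $Ig$ vanishes on each $b\in B$, where $1-h$ has a simple zero. It follows that
$$u=\frac{Ig}{1-h}$$
is smooth on $M'$, and $Du=g$ there by (3).

Extend $u$ by zero to $M$. All leaves sufficiently close to an elliptic point lie in the set where $g=0$, so $u=0$ near that point. Near a hyperbolic leaf, $u$ is smooth by Lemma 2. So $u$ is smooth on $M$, and $Du=g$ everywhere by continuity. Therefore $u\in\mathcal A^0(M)$ and
$$f=D\Big(u+\sum_{e\in E}v_e\Big).$$
This completes the proof of the theorem. ∎

**Remark.** A function $\varphi\in C^\infty(\mathbb R)$ acts on $\mathcal J$, and hence on $H^1(M;\mathcal J)$, by multiplication by $\varphi\circ F$. By the definition of $P$, it acts on $\mathbb C_b$ by the number $\varphi(F(b))$, and on the summand indexed by $e$ by the Taylor series of $\varphi$ at $F(e)$. So the infinite-dimensional summands are spaces of Taylor series in $F-F(e)$ as modules, as well as vector spaces.
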